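\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HB}{\textsc{Harmonic Balance}}

\title{Edge-weighted Oblivious Matching with Capacities:\\ A Tight $1-\Theta(1/\sqrt B)$ Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study edge-weighted Oblivious Bipartite Matching when every vertex on one side has capacity at least $B$. For $B=1$, Huang, Sun, Wu, and Zhao (FOCS 2025) proved a competitive ratio of $0.659$, and Peng and Tang (2026) raised it to $0.698$. To our knowledge, nothing better was known for larger $B$. We give an algorithm, \HB, with ratio $0.721$ for all $B\ge2$ and $1-0.589/\sqrt B$ for all $B$. We also show that every algorithm loses $\Omega(1/\sqrt B)$. Hence the optimal ratio is $1-\Theta(1/\sqrt B)$.

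The same rate is optimal in a non-bipartite version of the problem. For unit capacities, the optimal ratio on instances with $k$ edge-disjoint optimal matchings is $1-\Theta(1/\sqrt k)$. We do not improve the constant $0.698$ for unrestricted instances with unit capacities. No proof uses a computer.
\end{abstract}

\section{Introduction}

In \emph{Oblivious Matching}, an algorithm knows the vertices of a graph and a weight for each pair of them, but not which pairs are edges. It can test a pair by a query, and a pair that turns out to be an edge is matched for good. The algorithm has no prior on the graph. Its guarantee therefore carries over to the stochastic \emph{Query-Commit} model, however the edges are correlated.

Querying heavier pairs first gives ratio $\frac12$. For bipartite graphs, Tang, Wu, and Zhang \cite{TWZ23} obtained $1-\frac1e$. Huang, Sun, Wu, and Zhao \cite{HSWZ25} obtained $0.659$ with \textsc{Quadratic Ranking}, and proved that no algorithm exceeds $0.7961$. The current record is the computer-certified ratio $0.698$ of Peng and Tang's \textsc{Harmonic Ranking} \cite{PT26}.

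In many markets one side can be matched more than once: an employer has several openings, and an advertiser buys many impressions. We call such vertices \emph{servers} and the others \emph{clients}. Splitting each server into unit copies preserves the ratio $0.698$. With equal weights, the ratio is known to tend to $1$ as the capacities grow \cite{MPX06,KMT11}. With edge weights, an algorithm must also find out how much a unit of each server's capacity is worth, and it cannot see an edge without taking it. We ask whether the ratio still tends to $1$, and how fast.

\subsection{Our Contributions}

We extend the theorems of \cite{HSWZ25,PT26} to the whole range of capacities. The ratio improves as soon as the capacities exceed one, and its rate of convergence is optimal.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Main Theorem.} Consider edge-weighted Oblivious Bipartite Matching with unit-capacity clients and servers of capacity at least $B$. Polynomial-time algorithms achieve the competitive ratios
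\[
0.721\ \text{ for every } B\ge2,
\qquad\text{and}\qquad
1-\sqrt{\frac{\ln2}{2B}}\ \text{ for every } B\ge1 .
\]
No algorithm, adaptive or not, has a ratio above $1-\frac{1}{128\sqrt B}$.\\[1.5ex]
{\bf Corollary.} The two ratios also hold for Query-Commit Bipartite Matching with these capacities, under any unknown joint distribution of the edges.
\end{tcolorbox}

The corollary follows by averaging over the realized graph. For $B\ge9$ our ratio exceeds the bound $0.7961$ that holds for all algorithms at $B=1$. At $B=1$ itself our bound is weaker than the known ones, and $0.698$ remains the record.

\begin{tcolorbox}[title=\HB]
\begin{itemize}
\item Each client $v$ draws an independent random label $\eta_v>0$.
\item Each server posts a deterministic price that increases with its load.
\item Repeatedly query the available pair $(u,v)$ that minimizes $(\text{price of }u+\eta_v)/w_{uv}$.
\end{itemize}
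\end{tcolorbox}

The additive form of the priority, and the rule of sharing an edge's weight in proportion to the two summands, are due to Peng and Tang \cite{PT26}. They use independent random labels on both sides. We replace the servers' labels by load-dependent prices, in the spirit of \textsc{Balance} \cite{KP00}. The analysis of an edge then involves one random variable, and it reduces to one-variable inequalities.

Section~\ref{sec:ext} gives three extensions, listed in the last three rows of Table~\ref{tab:summary}. The first concerns the original problem with unit capacities. It is an edge-weighted counterpart of the theorem of Karande, Mehta, and Tripathi \cite{KMT11} on graphs with many disjoint perfect matchings. The second removes bipartiteness, and the third allows capacities on both sides. In each case the algorithm is given $B$ or $k$.

\begin{table}[ht]
\centering\small
\caption{Ratios for edge-weighted Oblivious Matching. The last two columns are proved here.}
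\label{tab:summary}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\toprule
Instances & Previous & Algorithm & Hardness\\
\midrule
Bipartite, server capacities $\ge2$ & $0.698$ & $0.721$ & \\
Bipartite, server capacities $\ge B$ & $0.698$ & $1-0.589/\sqrt B$ & $1-\Omega(1/\sqrt B)$\\
Bipartite, unit capacities, $k$ disjoint optima & $0.698$ & $1-1.18/\sqrt k$ & $1-\Omega(1/\sqrt k)$\\
Edges between servers allowed & $1/2$ & $1-5/\sqrt B$ & $1-\Omega(1/\sqrt B)$\\
Bipartite, any client capacities & $1/2$ & $1-3/B^{1/3}$ & $1-\Omega(1/\sqrt B)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further Related Works}

\paragraph{Ranking.}
The algorithms of \cite{TWZ23,HSWZ25,PT26} generalize \textsc{Ranking} \cite{KVV90}. Like them, we use the randomized primal-dual method of Devanur, Jain, and Kleinberg \cite{DJK13}. Mahdian and Yan \cite{MY11} proved a ratio of $0.696$ for unweighted \textsc{Ranking} with random arrivals. Peng and Tang \cite{PT25} showed that the usual rank-based gain sharing cannot certify more than $0.7027$ for it.

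\paragraph{Large Capacities.}
Prices that are exponential in the load are a standard tool for packing problems \cite{GK07}. Losses of order $1/\sqrt B$ are familiar from online allocation in random order \cite{K05,KRTV14}. Those online algorithms inspect an option before deciding whether to accept it, which our model forbids.

\section{Preliminary}

\paragraph{Model.}
The algorithm is given a vertex set $V$, integer capacities $b_v\ge1$, and a set of pairs with weights $w_e>0$. Pairs of weight zero are ignored. An unknown subset $E$ of the pairs are edges. The \emph{load} $\ell_v$ is the number of accepted edges at $v$. The algorithm may query a new pair if both endpoints are below capacity, and it must accept the pair if it is an edge.

Let $\ALG$ be the accepted weight. Let $\OPT$ be the largest weight of a subset of $E$ that respects the capacities. An algorithm is $F$-competitive if $\E[\ALG]\ge F\cdot\OPT$ on every instance.

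Until Section~\ref{sec:ext}, every pair joins a server $u\in L$ with $b_u\ge B$ to a client $v\in R$ with $b_v=1$. A server may then be split into several servers with the same edges and the same total capacity. This preserves $\OPT$, and an algorithm for the split instance can be simulated on the original one.

\paragraph{Schedules.}
We describe algorithms by lists of \emph{requests}. A request consists of a pair $e=(u,v)$, a time $t>0$, and a \emph{condition} on $(\ell_u,\ell_v)$ that remains true when either load decreases. Requests are processed in order of time. Ties are broken by a fixed order that does not depend on the random choices.

A request is \emph{accepted} if its condition holds and $e\in E$. To implement this, query $e$ the first time that the condition of one of its requests holds. Our conditions will ensure that capacities are respected and that no edge is accepted twice. We write $\ell_v(t)$ for the load after all requests of time at most $t$.

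\paragraph{Randomized Primal-Dual.}

\begin{lemma}\label{lem:pd}
Suppose that non-negative random variables $\alpha_v$ and $\gamma_e$ satisfy $\sum_vb_v\alpha_v+\sum_e\gamma_e\le\ALG$, and that $\E[\alpha_u+\alpha_v+\gamma_e]\ge Fw_e$ for every edge $e=(u,v)$. Then $\E[\ALG]\ge F\cdot\OPT$.
\end{lemma}
\begin{proof}
Sum the second inequality over an optimal solution. Each $\alpha_v$ occurs at most $b_v$ times and each $\gamma_e$ at most once.
\end{proof}

The variables $\gamma_e$ are zero except in Section~\ref{sec:general}.

\section{Harmonic Balance}\label{sec:alg}

The algorithm is specified by a label distribution and by prices. The distribution has a density on $[\eta_0,\infty)$ for some $\eta_0>0$. A server of capacity $b$ has prices $0<p_1<\dots<p_b$, which depend on $b$.

\paragraph{Primal Matching.}
Each client $v$ independently draws a label $\eta_v$. For each pair $(u,v)$ and each $j\le b_u$, create a request $(u,v,j)$ with
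\[
\text{time }\ \frac{p_j+\eta_v}{w_{uv}}
\qquad\text{and condition}\qquad \ell_u<j,\quad \ell_v=0 .
\]
This is the algorithm of the introduction, where a server of load $\ell$ posts the price $p_{\ell+1}$. Requests with $j>|V|$ are never accepted and need not be generated, so the running time is polynomial.

\paragraph{Dual Gain Sharing.}
Let $t_i$ be the time at which server $u$ accepts its $i$-th edge, and let $t_v$ be the time at which client $v$ is matched. The time of an event that never happens is $\infty$. Set
\begin{equation}\label{eq:duals}
\alpha_u=\frac1{b_u}\sum_{i=1}^{b_u}\frac{p_i}{t_i},\qquad \alpha_v=\frac{\eta_v}{t_v}.
\end{equation}
If the $i$-th edge of $u$ comes from request $(u,v,j)$, then $i\le j$. This edge contributes $(p_i+\eta_v)/t_i\le w_{uv}$ to $\sum_zb_z\alpha_z$. So the first hypothesis of Lemma~\ref{lem:pd} holds.

\subsection{Structural Properties}

The next lemma holds for every schedule. It adapts the usual alternating-path argument (see, e.g., \cite{HSWZ25}) to loads. The \emph{run without $v$} is obtained by deleting all requests at $v$.

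\begin{lemma}[Stability]\label{lem:stable}
Compare a full run, with loads $\ell$, to the run in which a set $Q$ of requests is deleted, with loads $\ell'$. At every position of the schedule, the following hold.
\begin{enumerate}
\item[(a)] If the full run has accepted no request of $Q$, the two runs have accepted the same requests.
\item[(b)] If it has accepted at most one request of $Q$, then $\sum_z|\ell_z-\ell'_z|\le2$.
\item[(c)] If all pairs lie in $L\times R$ and $Q$ is the set of requests at some $v\in R$, then $\ell_u\ge\ell'_u$ for all $u\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate. For the other parts, consider a request outside $Q$ that exactly one run accepts. Conditions remain true when loads decrease. So, just before this request, the accepting run has a strictly smaller load at one of the two endpoints.

For (b), such a request reduces the difference at that endpoint by one and increases it at the other endpoint by at most one. Hence only an accepted request of $Q$ can increase the sum, and it adds at most two.

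For (c), we maintain that $\ell_u\ge\ell'_u$ on $L$ and $\ell_r\le\ell'_r$ on $R\setminus\{v\}$. Requests in $Q$ preserve this, as do requests on which the runs agree. If only the full run accepts a request on $(u,r)$, the strictly smaller load must be $\ell_r<\ell'_r$. If only the other run accepts it, it must be $\ell'_u<\ell_u$. In both cases the inequalities still hold afterwards.
\end{proof}

\subsection{Lower Bounds for the Dual Variables}

Fix an edge $(u,v)$ and all labels except $\eta=\eta_v$. Write $w=w_{uv}$ and $b=b_u$. Define the server's shares
\[
g_j(\theta)=\frac{p_j}{p_j+\theta}\quad(1\le j\le b),\qquad g_{b+1}\equiv1,
\]
with $g_j(\infty)=0$ for $j\le b$. Let $t'_i$ be the time of the $i$-th edge of $u$ in the run without $v$. The \emph{marginal labels} are
\[
\theta_j=\max\Big\{\eta_0,\ \max_{i\le j}\,(wt'_i-p_i)\Big\}.
\]
They do not depend on $\eta$, and $\eta_0\le\theta_1\le\dots\le\theta_b\le\infty$.

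\begin{lemma}\label{lem:gains}
For every $\eta\ge\eta_0$ we have $\alpha_u\ge\frac wb\sum_{j=1}^bg_j(\theta_j)$. If moreover $\eta<\theta_j$, then $\alpha_v\ge w(1-g_j(\eta))$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:stable}(c) gives $t_j\le t'_j\le(p_j+\theta_j)/w$, which proves the first claim.

If $\eta<\theta_j$, then some $i\le j$ satisfies $(p_i+\eta)/w<t'_i$. Suppose that $v$ is still unmatched when request $(u,v,i)$ is reached. By Lemma~\ref{lem:stable}(a) we then have $\ell_u=\ell'_u<i$, so the request is accepted. In any case $t_v\le(p_i+\eta)/w\le(p_j+\eta)/w$, which proves the second claim.
\end{proof}

Define
\[
G(p)=\E\Big[\frac{\eta}{p+\eta}\Big],\qquad
S_j(\theta)=\frac{g_j(\theta)}b-\E\Big[\big(g_{j+1}(\eta)-g_j(\eta)\big)\,\one(\eta\ge\theta)\Big].
\]
Here $G(p_1)$ is the client's expected share if the price never rises. The term $S_j$ is what the server gains from its $j$-th edge, less what the resulting rise in price costs the client.

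\begin{lemma}[Edge Bound]\label{lem:edge}
We have $\displaystyle\frac{\E_\eta[\alpha_u+\alpha_v]}{w}\ge G(p_1)+\sum_{j=1}^bS_j(\theta_j)$.
\end{lemma}
\begin{proof}
Let $m$ be the least index with $\eta<\theta_m$, or $m=b+1$ if there is none. The marginal labels are non-decreasing, so $j<m$ exactly when $\eta\ge\theta_j$. By Lemma~\ref{lem:gains},
\[
\frac{\alpha_v}w\ge1-g_m(\eta)=1-g_1(\eta)-\sum_{j=1}^b\big(g_{j+1}(\eta)-g_j(\eta)\big)\one(\eta\ge\theta_j).
\]
Take expectations and add the bound on $\alpha_u$.
\end{proof}

\section{Competitive Analysis}

\subsection{Arbitrary Minimum Capacity}\label{sec:large}

For a parameter $K>0$, use the labels and prices
\begin{equation}\label{eq:exp}
\eta=e^{Ky}\ \text{ with $y$ uniform in }[0,1],\qquad p_j=e^{K(j-1)/b}.
\end{equation}
Thus $\eta_0=1$, and $\eta$ has density $1/(K\eta)$ on $[1,e^K]$.

\begin{theorem}\label{thm:large}
With \eqref{eq:exp} and $K=\sqrt{8B\ln2}$, \HB\ is $\big(1-\sqrt{\ln2/(2B)}\big)$-competitive.
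\end{theorem}
\begin{proof}
Consider a server of capacity $b\ge B$, and let $x=K/b$. Hoeffding's lemma for a Bernoulli variable states that
\begin{equation}\label{eq:hoeffding}
\ln(1-g+ge^x)\le xg+x^2/8\qquad(0\le g\le1).
\end{equation}
For $1\le\theta\le e^K$ and $j\le b$, integration gives
\[
K\,\E\big[(1-g_j(\eta))\one(\eta\ge\theta)\big]=\ln\frac{p_j+e^K}{p_j+\theta}.
\]
In particular, $KG(p_1)=\ln\frac{1+e^K}2$.

If $\theta_j\ge e^K$, then $S_j(\theta_j)\ge0$. Otherwise let $g=g_j(\theta_j)$. For $j<b$ we have $\frac{p_{j+1}+\theta_j}{p_j+\theta_j}=1-g+ge^x$, so \eqref{eq:hoeffding} gives
\begin{equation}\label{eq:middle}
KS_j(\theta_j)=xg-\ln(1-g+ge^x)+\ln\frac{p_{j+1}+e^K}{p_j+e^K}
\ \ge\ -\frac{x^2}8+\ln\frac{p_{j+1}+e^K}{p_j+e^K}.
\end{equation}
For $j=b$ we have $p_b+\theta_b=e^K/(ge^x)$. Since $ge^x\le1-g+ge^x$, \eqref{eq:hoeffding} gives
\begin{equation}\label{eq:last}
KS_b(\theta_b)=xg-\ln(ge^x)-\ln\frac{p_b+e^K}{e^K}
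\ \ge\ -\frac{x^2}8-\ln\frac{p_b+e^K}{e^K}.
\end{equation}

If $\theta_b\ge e^K$, then $KS_j(\theta_j)\ge-x^2/8$ for every $j$, because the last logarithm in \eqref{eq:middle} is positive. If $\theta_b<e^K$, then \eqref{eq:middle} applies to every $j<b$. Its logarithms, together with those in \eqref{eq:last} and in $KG(p_1)$, telescope to $\ln(e^K/2)$. In both cases,
\[
G(p_1)+\sum_jS_j(\theta_j)\ \ge\ \frac1K\Big(K-\ln2-\frac{bx^2}8\Big)\ \ge\ 1-\frac{\ln2}K-\frac K{8B}.
\]
Substitute the value of $K$ and apply Lemmas~\ref{lem:edge} and~\ref{lem:pd}.
\end{proof}

\subsection{Minimum Capacity Two}

\begin{theorem}\label{thm:two}
For $B\ge2$ there is a polynomial-time $0.721$-competitive algorithm.
\end{theorem}
\begin{proof}
Split every server into servers of capacity $2$ or $3$. Let $\rho=4.6$. Run \HB\ with $\eta=\rho/(e^{2y}-1)$, where $y$ is uniform in $(0,1]$, and with the prices
\[
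(1,\ 4.6)\ \text{ for } b=2,\qquad(1,\ 2.7,\ 10)\ \text{ for } b=3 .
\]
The label has density $\frac{\rho}{2\theta(\rho+\theta)}$ for $\theta\ge\eta_0=\rho/(e^2-1)=0.71998\ldots$. Therefore
\[
G(p)=\frac{\rho}{2(\rho-p)}\ln\frac{\rho+\eta_0}{p+\eta_0}\quad(p\ne\rho),
\qquad G(\rho)=\frac\rho{2(\rho+\eta_0)} .
\]
Since $G(1)>0.721$, by Lemmas~\ref{lem:edge} and~\ref{lem:pd} it is enough to prove that every $S_j$ is non-negative on $[\eta_0,\infty]$.

Differentiating and clearing positive denominators shows that $S'_j(\theta)$ has the sign of
\[
Q_j(\theta)=\begin{cases}
b\rho\,(p_{j+1}-p_j)(p_j+\theta)-2p_j(p_{j+1}+\theta)(\rho+\theta)&\text{if } j<b,\\
b\rho\,(p_b+\theta)-2p_b(\rho+\theta)&\text{if } j=b.
\end{cases}
\]
Each $Q_j$ is concave. So if $Q_j(\eta_0)\ge0$, then $S_j$ is non-decreasing on an initial part of $[\eta_0,\infty)$ and non-increasing on the rest. As $S_j$ tends to $S_j(\infty)=0$, it suffices to check that $Q_j(\eta_0)\ge0$ and that
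\[
S_j(\eta_0)=g_j(\eta_0)/b-G(p_j)+G(p_{j+1})\ge0,
\]
where $G(p_{b+1})$ means $0$. Table~\ref{tab:check} lists the five cases.
\end{proof}

\begin{table}[ht]
\centering
\caption{Values for Theorem~\ref{thm:two}, rounded to the digits shown. The zeros are exact because $p_2=\rho$.}
\label{tab:check}
\medskip
\begin{tabular}{ccccccc}
\toprule
$b$&$j$&$p_j$&$G(p_j)$&$g_j(\eta_0)/b$&$S_j(\eta_0)$&$Q_j(\eta_0)$\\
\midrule
2&1&1&0.7214&0.2907&0.0016&0.36\\
2&2&4.6&0.4323&0.4323&0&0\\
\midrule
3&1&1&0.7214&0.1938&0.0072&3.96\\
3&2&2.7&0.5349&0.2632&0.0267&36.57\\
3&3&10&0.2984&0.3109&0.0125&41.54\\
\bottomrule
\end{tabular}
\end{table}

\section{Hardness Results}\label{sec:hard}

The next theorem completes the proof of the Main Theorem. For $B=1$, its instance is the four-vertex example of \cite{HSWZ25}.

\begin{theorem}\label{thm:hard}
For every $B\ge1$, no algorithm has a ratio above $1-\frac1{128\sqrt B}$, even with unit weights and only two servers.
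\end{theorem}
\begin{proof}
There are two servers $A$ and $C$ of capacity $B$, and $2B$ clients. Choose a \emph{hot} server $H\in\{A,C\}$ uniformly, and call the other one \emph{cold}. For an integer $1\le s\le B$, partition the clients uniformly at random into
\begin{itemize}
\item $B$ clients adjacent only to the hot server;
\item $B-s$ clients adjacent only to the cold server; and
\item $s$ \emph{flexible} clients adjacent to both.
\end{itemize}
Then $\OPT=2B$. By Yao's principle, it suffices to consider a deterministic algorithm.

\emph{Mistakes.} A client is \emph{opened} by the first query that involves it. Right after that query, we reveal its type: $A$ or $C$ if that server is its only neighbor, and $*$ if it is flexible. When the algorithm stops, we open the remaining clients by fictitious queries to $A$, which match nothing.

Let $X_1,\dots,X_{2B}$ be the types in order of opening. Unopened clients are exchangeable. So, given $H$, this sequence is a uniformly random arrangement of the types. The server $D_t$ used in the $t$-th opening is a function of $X_1,\dots,X_{t-1}$.

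Call $t$ a \emph{mistake} if $X_t=*$ and $D_t=H$. That client is never matched to the cold server, which has exactly $B$ neighbors. Hence $\ALG$ is at most $2B$ minus the number of mistakes.

\emph{Small $B$.} If $B\le3$, let $s=1$. The first opening is a mistake with probability $\frac1{4B}$. The ratio is thus at most $1-\frac1{8B^2}\le1-\frac1{72}$.

\emph{Large $B$.} If $B\ge4$, let $s=\lfloor\sqrt B/2\rfloor$, so that $\sqrt B/4\le s\le B/4$. Fix $t\le\lfloor B/2\rfloor+1$. Condition on the positions of all the symbols $*$, which are independent of $H$. Then $D_t$ is a function of the first $m\le B/2$ draws without replacement from an urn. The urn contains $B$ symbols of the hot server and $B-s$ of the cold one. Let $P_A$ and $P_C$ be the laws of these draws when $H=A$ and when $H=C$.

Suppose that $a$ symbols $A$ and $c$ symbols $C$ have been drawn, with $a+c<m$, and let $N=2B-s-a-c$. The next symbol is $A$ with probability $p=(B-a)/N$ under $P_A$, and $q=(B-s-a)/N$ under $P_C$. The Kullback--Leibler divergence of this draw is at most its $\chi^2$-divergence,
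\[
\frac{(p-q)^2}{q(1-q)}=\frac{s^2}{(B-s-a)(B-c)}\le\frac{s^2}{\frac34B^2-B(a+c)}\le\frac{4s^2}{B^2}.
\]
By the chain rule, $\mathrm{KL}(P_A\|P_C)\le2s^2/B\le\frac12$. By Pinsker's inequality, the total variation distance is at most $\frac12$. So $D_t=H$ has conditional probability at least $\frac14$.

Since $\Pr[X_t=*]=\frac s{2B}$, the expected number of mistakes is at least $\frac B2\cdot\frac s{2B}\cdot\frac14=\frac s{16}$. The ratio is therefore at most $1-\frac s{32B}\le1-\frac1{128\sqrt B}$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Unit Capacities with Many Optimal Matchings}

Here the graph is bipartite and all capacities are one, exactly as in \cite{HSWZ25,PT26}. Call a fractional matching $z$ of $(V,E)$ \emph{$k$-spread} if $z_e\le1/k$ for every edge. The average of $k$ edge-disjoint matchings is an example.

\begin{theorem}\label{thm:spread}
For every integer $k\ge1$ there is a polynomial-time non-adaptive algorithm such that, on every instance and for every $k$-spread fractional matching $z$,
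\[
\E[\ALG]\ge\Big(1-\sqrt{\tfrac{2\ln2}k}\Big)\sum_ew_ez_e .
\]
No algorithm has a ratio above $1-\frac1{128\sqrt k}$ on unweighted graphs with $k$ edge-disjoint perfect matchings.
\end{theorem}
\begin{proof}
We use \textsc{Harmonic Ranking} \cite{PT26} with the score $e^{-Kx}$. Each vertex $v$ draws $x_v$ independently and uniformly from $[0,1]$. The pair $(u,v)$ has one request, at time $(e^{Kx_u}+e^{Kx_v})/w_{uv}$, with the condition that both endpoints are unmatched. A vertex $v$ matched at time $t$ gets $\alpha_v=e^{Kx_v}/t$, so $\sum_v\alpha_v=\ALG$.

Fix an edge $e=(u,v)$ of weight $w$, and all ranks except $x=x_u$ and $y=x_v$. Let $T(x,y)$ be the time of $e$. Let $\tau_u(x)$ be the time at which $u$ is matched in the run without $v$, and define $\tau_v(y)$ symmetrically.

If $T(x,y)<\min\{\tau_u(x),\tau_v(y)\}$, then $e$ is accepted. Indeed, the first accepted request at $u$ or $v$ has time at most $T(x,y)$. If it involved $u$ but not $v$, Lemma~\ref{lem:stable}(a) would give $\tau_u(x)\le T(x,y)$. The other case is symmetric.

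Let $g(x,y)=e^{Kx}/(e^{Kx}+e^{Ky})$ and $\kappa=-\partial_yg=Kg(1-g)$. The function $\kappa$ is symmetric in $x$ and $y$, and it is at most $K/4$. For fixed $x$, the set of $y'$ with $T(x,y')\ge\tau_u(x)$ is either empty or an interval $[y_0,1]$. In the latter case, Lemma~\ref{lem:stable}(c) gives, for every $y$,
\[
\alpha_u\ge\frac{e^{Kx}}{\tau_u(x)}\ge\frac{e^{Kx}}{T(x,y_0)}=w\,g(x,y_0)\ge w\int_{y_0}^1\kappa(x,y')\dd y' .
\]
Hence $\E_{x,y}[\alpha_u]\ge w\iint\kappa\,\one(T\ge\tau_u)$, and likewise for $v$. Also,
\[
\iint\kappa=\int_0^1\big(g(x,0)-g(x,1)\big)\dd x=1-\frac2K\ln\frac2{1+e^{-K}}\ge1-\frac{2\ln2}K .
\]
Adding the two bounds and averaging over the other ranks, we get
\[
\E[\alpha_u+\alpha_v]\ge w\Big(1-\frac{2\ln2}K-\frac K4\Pr[e\text{ is accepted}]\Big).
\]
Multiply by $z_e$ and sum over the edges. Since $z_e\le1/k$,
\[
\E[\ALG]\ge\Big(1-\frac{2\ln2}K\Big)\sum_ew_ez_e-\frac K{4k}\E[\ALG].
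\]
With $K=\sqrt{8k\ln2}$ and $a=\sqrt{\ln2/(2k)}$, this gives the factor $\frac{1-a}{1+a}\ge1-2a$.

For the hardness, take the instance of Theorem~\ref{thm:hard} with $B=k$ and split both servers into unit copies. The resulting graph is spanned by two disjoint complete bipartite graphs with $k$ vertices on each side. So it has $k$ edge-disjoint perfect matchings.
\end{proof}

\subsection{General Graphs}\label{sec:general}

The last two results use the labels and prices \eqref{eq:exp}. Write $\pi_u(\ell)=e^{K\ell/b_u}$ for the price of server $u$ at load $\ell$, so that a full server has price $e^K$. Given a weight $w$ and a comparison run with loads $\ell'$, define
\[
I=\Big[\frac1w,\frac{e^K}w\Big],\qquad
\Pi_u=\frac1K\int_I\pi_u(\ell'_u(t))\frac{\mathrm{d}t}{t^2}.
\]

\begin{lemma}\label{lem:integral}
\begin{enumerate}
\item[(a)] If $m\ge0$ and $\ell_u(t)\ge\ell'_u(t)-m$ for all $t$, then the server's variable in \eqref{eq:duals} satisfies $\alpha_u\ge e^{-(m+1)K/B}\,\Pi_u-w/K$.
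\item[(b)] For fixed $\ell'$, any $\lambda\ge1$, and $\eta$ as in \eqref{eq:exp},
\[
\E_\eta\int_I\eta\,\one\big(\eta\le wt-\lambda\pi_u(\ell'_u(t))\big)\frac{\mathrm{d}t}{t^2}\ \ge\ w-\lambda\Pi_u-\frac wK .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\int_I\mathrm{d}t/t=K$ and $\int_I\mathrm{d}t/t^2\le w$.

For (a), let $x=K/b_u$. Write $1/t_i=\int_{t_i}^\infty\mathrm{d}t/t^2$ and sum the geometric series of prices. This gives
\[
\alpha_u=\int_0^\infty\frac{\pi_u(\ell_u(t))-1}{b_u(e^x-1)}\,\frac{\mathrm{d}t}{t^2}.
\]
The first fraction is non-negative. Since $b_u(e^x-1)\le Ke^x$, it is also at least $\big(e^{-(m+1)x}\pi_u(\ell'_u(t))-1\big)/K$. Now restrict the integral to $I$.

For (b), use $\E[\eta\,\one(\eta\le z)]\ge(z-1)/K$, which holds for all $z\le e^K$.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose that every vertex is a server of capacity at least $B$ or a client of capacity one, and that no pair joins two clients. The graph on the servers may be arbitrary. Then there is a polynomial-time $(1-5/\sqrt B)$-competitive algorithm.
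\end{theorem}
\begin{proof}
Treat server--client pairs as in Section~\ref{sec:large}. A pair $e=(u,v)$ of servers draws its own independent label $\eta_e$ as in \eqref{eq:exp}. It has a single request, at time $\eta_e/w_e$, with the condition
\[
\pi_u(\ell_u)+\pi_v(\ell_v)\le\eta_e .
\]
The condition fails if either server is full. Define $\alpha$ by \eqref{eq:duals}. If this request is accepted at time $t$, let $\gamma_e=w_e-(\pi_u(\ell_u)+\pi_v(\ell_v))/t\ge0$, using the loads just before it. Otherwise let $\gamma_e=0$. The first hypothesis of Lemma~\ref{lem:pd} holds.

Let $c=e^{-3K/B}$, and consider an edge $e=(u,v)$ of weight $w$, where $u$ is a server.

\emph{Case 1: $v$ is a server.} Fix all labels except $\eta_e$, and compare with the run without the request of $e$. Lemmas~\ref{lem:stable}(b) and~\ref{lem:integral}(a) give $\alpha_u\ge c\,\Pi_u-w/K$, and likewise for $v$. The time of the request has density $1/(Kt)$ on $I$. It almost surely differs from all other times, and the two runs agree before it. Therefore
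\[
\E[\gamma_e]=\int_I\Big(w-\frac{\pi_u(\ell'_u(t))+\pi_v(\ell'_v(t))}t\Big)^+\frac{\mathrm{d}t}{Kt}\ \ge\ w-\Pi_u-\Pi_v .
\]

\emph{Case 2: $v$ is a client.} Fix all labels except $\eta_v$, and compare with the run without $v$. Again $\alpha_u\ge c\,\Pi_u-w/K$. Suppose that $t\in I$ and $\eta_v\le wt-\pi_u(\ell'_u(t))$. Then $\pi_u(\ell'_u(t))<e^K$, so request $(u,v,\ell'_u(t)+1)$ exists, and its time is at most $t$. By Lemma~\ref{lem:stable}(a), it is accepted unless $v$ is already matched. Thus $t_v\le t$. Since $\alpha_v=\int_{t_v}^\infty\eta_v\dd t/t^2$, Lemma~\ref{lem:integral}(b) gives
\[
\E[\alpha_v]\ge w-\Pi_u-w/K .
\]

The variables $\gamma_e$ and $\alpha_v$ are non-negative and $c\le1$. So each of the two displayed lower bounds remains valid when multiplied by $c$. In both cases we obtain
\[
\E[\alpha_u+\alpha_v+\gamma_e]\ge\Big(c-\frac2K\Big)w\ge\Big(1-\frac{3K}B-\frac2K\Big)w .
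\]
For $K=\sqrt{2B/3}$ the loss is $2\sqrt{6/B}<5/\sqrt B$.
\end{proof}

\subsection{Capacities on Both Sides}

A client of larger capacity cannot be split into copies, because two copies might use the same edge. The ratio still tends to one, although we prove a slower rate.

\begin{theorem}\label{thm:both}
For bipartite instances with $b_u\ge B$ on $L$ and arbitrary capacities on $R$, there is a polynomial-time $(1-3B^{-1/3})$-competitive algorithm.
\end{theorem}
\begin{proof}
We may assume $B>27$. Let $K=B^{1/3}$ and $d=K-1$. Use the request times of Section~\ref{sec:large}. Accept request $(u,v,j)$ if $\ell_u<j$, $\ell_v<b_v$, and $(u,v)$ is an edge not yet accepted. As in Section~\ref{sec:alg},
\begin{equation}\label{eq:budget}
\ALG\ge\sum_{u\in L}b_u\alpha_u+\sum_{v\in R}\int_0^\infty\eta_v\,\ell_v(t)\frac{\mathrm{d}t}{t^2}.
\end{equation}

Fix $v\in R$ and all other labels, and compare with the run without $v$. Let $M_r$ and $M'_r$ be the sets of edges accepted at $r$ in the two runs. We claim that at every position,
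\[
\ell_u\ge\ell'_u\ \text{ for all } u\in L,\qquad
\big(\ell'_r=b_r\ \text{ or }\ M_r\subseteq M'_r\big)\ \text{ for all } r\in R\setminus\{v\}.
\]
Only a request $(u,r,j)$ with $r\ne v$ that exactly one run accepts could break this. If the full run accepts it, then $\ell'_u\le\ell_u<j$. The other run must have refused because $\ell'_r=b_r$ or $(u,r)\in M'_r$. If instead the other run accepts it, then $\ell'_r<b_r$ and so $M_r\subseteq M'_r$. The full run must have refused because $\ell_u\ge j>\ell'_u$. In both cases the claim is preserved.

In particular, $\ell_r\le\ell'_r$ for $r\ne v$. Counting accepted edges from both sides gives
\begin{equation}\label{eq:tokens}
\sum_{u\in L}\big(\ell_u(t)-\ell'_u(t)\big)\le\ell_v(t).
\end{equation}

Fix an optimal solution, let $O_v$ be its set of edges at $v$, and let $\lambda=e^{Kd/B}$. Let $N(t)$ count the edges $e=(u,v)\in O_v$ with
\[
1\le w_et\le e^K\qquad\text{and}\qquad\eta_v\le w_et-\lambda\pi_u(\ell'_u(t)).
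\]
We show that $N(t)\le(1+1/d)\,\ell_v(t)$. This is clear if $v$ is full at time $t$, so suppose that it is not. By \eqref{eq:tokens}, at most $\ell_v(t)/d$ counted edges have $\ell_u(t)>\ell'_u(t)+d$. Every other counted edge has $\pi_u(\ell_u(t))+\eta_v\le w_et\le e^K$. Its request $(u,v,\ell_u(t)+1)$ therefore exists and has been processed, so the edge has been accepted. There are at most $\ell_v(t)$ such edges.

Thus $\ell_v(t)\ge cN(t)$ for $c=1-1/K$. By Lemma~\ref{lem:integral}(b), the term of $v$ in \eqref{eq:budget} has expectation at least
\[
c\sum_{e=(u,v)\in O_v}\Big(w_e-\lambda\Pi_u-\frac{w_e}K\Big),
\]
where $\Pi_u$ is defined with the weight $w_e$. By Lemma~\ref{lem:integral}(a), each $e=(u,v)\in O_v$ also has $\alpha_u\ge e^{-K/B}\Pi_u-w_e/K$. Since $c\le e^{-1/K}=e^{-K(d+1)/B}$, we have $c\lambda\le e^{-K/B}$.

So the term of $v$, together with one copy of $\alpha_u$ for each $(u,v)\in O_v$, has expectation at least $(1-3/K)\sum_{e\in O_v}w_e$. Sum over $v$. Each $\alpha_u$ is used at most $b_u$ times, so \eqref{eq:budget} gives the theorem.
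\end{proof}

\section{Conclusion and Open Questions}

With server capacities at least $B$, the optimal ratio for edge-weighted Oblivious Bipartite Matching is $1-\Theta(1/\sqrt B)$, and capacity two already allows $0.721$. The same rate holds when the servers may be matched to each other. It also holds, in terms of $k$, for unit-capacity instances with $k$ edge-disjoint optimal matchings.

Three questions remain. The first is the optimal constant for unrestricted instances with unit capacities, where we do not improve on \cite{PT26}. The second is the leading constant of the loss, which our bounds place between $1/128$ and $0.589$. The third is the rate for arbitrary client capacities, where Theorems~\ref{thm:hard} and~\ref{thm:both} leave a gap between $B^{-1/2}$ and $B^{-1/3}$.

\begin{thebibliography}{HSWZ25}

\bibitem[DJK13]{DJK13}
N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching. In \emph{SODA}, 2013.

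\bibitem[GK07]{GK07}
N.~Garg and J.~K\"onemann.
Faster and simpler algorithms for multicommodity flow and other fractional packing problems. \emph{SIAM J. Comput.}, 37(2), 2007.

\bibitem[HSWZ25]{HSWZ25}
Z.~Huang, E.~Sun, X.~Wu, and J.~Zhao.
Edge-weighted matching in the dark. In \emph{FOCS}, 2025. arXiv:2507.19366.

\bibitem[Kle05]{K05}
R.~Kleinberg.
A multiple-choice secretary algorithm with applications to online auctions. In \emph{SODA}, 2005.

\bibitem[KMT11]{KMT11}
C.~Karande, A.~Mehta, and P.~Tripathi.
Online bipartite matching with unknown distributions. In \emph{STOC}, 2011.

\bibitem[KP00]{KP00}
B.~Kalyanasundaram and K.~Pruhs.
An optimal deterministic algorithm for online $b$-matching. \emph{Theor. Comput. Sci.}, 233, 2000.

\bibitem[KRTV14]{KRTV14}
T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking.
Primal beats dual on online packing LPs in the random-order model. In \emph{STOC}, 2014.

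\bibitem[KVV90]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[MPX06]{MPX06}
R.~Motwani, R.~Panigrahy, and Y.~Xu.
Fractional matching via balls-and-bins. In \emph{APPROX-RANDOM}, 2006.

\bibitem[MY11]{MY11}
M.~Mahdian and Q.~Yan.
Online bipartite matching with random arrivals: an approach based on strongly factor-revealing LPs. In \emph{STOC}, 2011.

\bibitem[PT25]{PT25}
B.~Peng and Z.~G. Tang.
Revisiting Ranking for online bipartite matching with random arrivals: the primal-dual analysis. In \emph{EC}, 2025. arXiv:2503.04196.

\bibitem[PT26]{PT26}
B.~Peng and Z.~G. Tang.
Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.

\bibitem[TWZ23]{TWZ23}
Z.~G. Tang, X.~Wu, and Y.~Zhang.
Toward a better understanding of randomized greedy matching. \emph{J. ACM}, 70(6), 2023.

\end{thebibliography}
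\end{document}
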